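\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathrm F}
\newcommand{\PP}{\mathrm P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
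\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\sA}{\mathsf A}
\newcommand{\sN}{\mathsf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\defin}{\overset{\mathrm{def}}{=}}
\DeclareMathOperator{\near}{near}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\wt}{wt}

\title[Orbital varieties in ad-nilpotent ideals of arbitrary type]{Counting $\FF_q$-points of orbital varieties in ad-nilpotent ideals of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split semisimple group over $\FF_q$ and let $\fa$ be an ad-nilpotent ideal of a Borel subalgebra. When $G$ has type $A$, Bardestani, Mallahi-Karai, Ram and Salmasian counted the elements of $\fa$ in each nilpotent orbit. We extend their results to all types and all ranks.

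For a geometric orbit (a nilpotent piece, in bad characteristic) the count is an explicit sum over faces of the Shi arrangement. We show that it is an explicit power of $q-1$ times a polynomial with non-negative coefficients, and we determine when it vanishes. For a single $G(\FF_q)$-orbit we prove a scalar product formula for every $q$, and in good characteristic we evaluate it as a sum over the Weyl group. In types $B$, $C$ and $D$ with $q$ odd we also give a cancellation-free tableau formula.

As applications we obtain closed formulas for the Betti numbers of the nilpotent Hessenberg varieties attached to $\fa$ and, in terms of Green functions, for the character of Tymoczko's dot action.
\end{abstract}

\maketitle

\section{Introduction}

Kirillov~\cite{Ki} asked how many strictly upper triangular matrices over $\FF_q$ have a given Jordan type $\mu$. Borodin~\cite{Bo} found a recursion for this number by the ``division algorithm'', and Karp and Thomas~\cite{KT} treated nilradicals of parabolic subalgebras. Bardestani, Mallahi-Karai, Ram and Salmasian~\cite{BMRS} answered the question for the ideal $\mathfrak u_{\mathsf h}\subseteq\mathfrak{gl}_n$ of any Hessenberg function $\mathsf h$. Their main theorem states that the count is
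\begin{equation}\label{eq:typeA}
\frac{q^{\dim\mathfrak u_{\mathsf h}}(q-1)^n}{|Z_{\mathrm{GL}_n(\FF_q)}(J_\mu)|}\,\big\langle \tilde{\mathrm H}_\mu(\mathbf x;q),X_{\mathsf G(\mathsf h)}(\mathbf x;q)\big\rangle,
\end{equation}
where a modified Hall--Littlewood function is paired with a chromatic quasisymmetric function (see also Gagnon~\cite{Ga}). They also gave a tableau formula, a criterion for non-vanishing, and the exact exponent of $q-1$. The later extensions~\cite{Ra,MRS} concern other subspaces of $\mathfrak{gl}_n$. Here we study the following question.

\begin{quote}
Given an ad-nilpotent ideal in a Lie algebra of any type, how many of its $\FF_q$-points lie in a given nilpotent orbit?
\end{quote}

For nilradicals the answer can be read off from Green functions~\cite{BM}; see also~\cite{Luu} for $G_2$. General ideals have been studied over $\CC$ through their Hessenberg varieties~\cite{Fr,Xue,PS}. Precup and Sommers~\cite{PS} reduce the cohomology of these varieties to that of certain smooth varieties of De Concini, Lusztig and Procesi~\cite{DLP}, which they could compute only in special cases~\cite[Remark 3.9]{PS}. Recently Brosnan, Hong and Lee~\cite{BHL} determined equivalent data, the dot action characters, in rank at most ten by a computer-assisted method. They expect that method to work in every rank, and announce an algorithm for the abelian case in type $C_n$. The formulas below hold for all ideals in all ranks.

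Let $G$ be a split semisimple group over $\ZZ$ of rank $r$, with Lie algebra $\g$, Borel subgroup $B=TU$, flag variety $\cB$, roots $\Phi=\Phi^+\sqcup\Phi^-$ and Weyl group $W$. Let $q$ be a power of a prime $p$. An \emph{ideal} is an upper set $I$ of the root poset $\Phi^+$. It defines the ad-nilpotent ideal $\fa_I=\bigoplus_{\alpha\in I}\g_\alpha$ and a normal subgroup $U_I$ of $B$. We set $E_I=|\Phi^+\setminus I|$.

Give $\sA=X_*(T)\otimes\mathbb R$ the norm $|y|^2=\sum_{\alpha\in\Phi}\alpha(y)^2$, and put
\[
\g(y)\defin\bigoplus_{\alpha(y)\geq1}\g_\alpha\qquad(y\in\sA).
\]
Let $x\in\g$ be nilpotent, over an algebraically closed field. By Kempf~\cite{Ke}, among the dominant $y$ such that $x$ is conjugate into $\g(y)$ there is a unique shortest one, denoted by $\delta(x)$. If $x\in\g(\FF_q)$, then $x$ is conjugate into $\g(\delta(x))$ under $G(\FF_q)$. Set $\cN_\delta=\{x:\delta(x)=\delta\}$.

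In every characteristic, $\cN_\delta\neq\emptyset$ exactly when $2\delta$ is the dominant neutral element of an $\mathfrak{sl}_2$-triple in $\g(\CC)$, the zero triple included. We write $\mathcal D$ for the finite set of these $\delta$. In characteristic zero or good characteristic the $\cN_\delta$ are precisely the nilpotent orbits~\cite{Pr}. In bad characteristic they are Lusztig's nilpotent pieces~\cite{CP}. Thus $\delta(x)$ generalizes the Jordan type.

\begin{definition}[Counting functions]
For $\delta\in\mathcal D$ and a nilpotent $x\in\g(\FF_q)$ we set
\[
\F_{\delta I}(q)\defin|\cN_\delta\cap\fa_I(\FF_q)|,\qquad \F_{xI}(q)\defin|\Ad(G(\FF_q))x\cap\fa_I(\FF_q)|.
\]
We write $Z(x)$ for the centralizer of $x$ in $G(\FF_q)$, and $\cB_x^I=\{gB:\Ad(g^{-1})x\in\fa_I\}$ for the nilpotent Hessenberg variety. For a unipotent $x\in G(\FF_q)$ we define $\F_{xI}(q)$ and $\cB^I_x$ in the same way, with $U_I$ in place of $\fa_I$.
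\end{definition}

Counting the $g\in G(\FF_q)$ with $gB\in\cB_x^I$ in two ways gives
\begin{equation}\label{eq:double}
\F_{xI}(q)=\frac{q^{|\Phi^+|}(q-1)^r}{|Z(x)|}\,|\cB^I_x(\FF_q)|.
\end{equation}

\subsection{Main results}
The \emph{Shi arrangement} consists of the hyperplanes $\alpha=0$ and $\alpha=1$ in $\sA$, for $\alpha\in\Phi^+$. It partitions $\sA$ into relatively open faces. For a face $\sigma$, let $\near(\bar\sigma)$ be the point of its closure nearest to the origin, and set
\[
d_I(\sigma)\defin\#\{\alpha\in\Phi^+:\alpha\leq0\text{ on }\sigma\}+\#\{\alpha\in I:\alpha>1\text{ on }\sigma\}.
\]

\begin{theorem}\label{thm:shi}
For every ideal $I$, every $\delta\in\mathcal D$ and every prime power $q$,
\[
\F_{\delta I}(q)=\sum_{\sigma}(-1)^{\codim\sigma}q^{d_I(\sigma)},
\]
where $\sigma$ runs over the faces of the Shi arrangement with $\near(\bar\sigma)\in W\delta$. In particular $\F_{\delta I}(q)$ is a polynomial in $\ZZ[q]$ that does not depend on the characteristic.
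\end{theorem}

\begin{example}
Take type $A_2$ and $I=\Phi^+$. The regular orbit receives one vertex, two rays and one region, with total $q-2q^2+q^3$. The minimal orbit receives three edges and three regions, with total $(q-1)+2(q^2-q)$.
\end{example}

Although this sum alternates, its value has a positivity property. Let $r_\delta$ be the rank of the centralizer of an element of $\cN_\delta(\CC)$, and let $\mathcal O_I$ be the complex nilpotent orbit that meets $\fa_I(\CC)$ in a dense subset.

\begin{theorem}\label{thm:pos}
We have $\F_{\delta I}(q)=(q-1)^{r-r_\delta}\mathrm R_{\delta I}(q)$ with $\mathrm R_{\delta I}(q)\in\ZZ_{\geq0}[q]$. Moreover $\mathrm R_{\delta I}\neq0$ if and only if $\cN_\delta(\CC)\subseteq\overline{\mathcal O_I}$. In that case $\cN_\delta$ meets $\fa_I(\FF_q)$ for every $q$, and the exact exponent of $q-1$ in $\F_{\delta I}(q)$ is $r-r_\delta$.
\end{theorem}

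In type $A_{n-1}$ we have $r-r_\delta=n-\ell(\mu)$, the exponent found in~\cite{BMRS}.

In general $\cN_\delta(\FF_q)$ is a union of several $G(\FF_q)$-orbits, and our next two results separate them. Let $\cB_x=\cB_x^{\Phi^+}$ be the Springer fibre and let $\mathrm{Fr}$ denote Frobenius. The \emph{Green function} is
\[
Q_x(w)\defin\sum_i(-1)^i\tr\big(\mathrm{Fr}\,w,H^i(\cB_x,\Ql)\big)\qquad(w\in W),
\]
for the Springer action that is trivial on $H^0$ (see Lemma~\ref{lem:springer}). For unipotent $x$ these are the Green functions of Deligne and Lusztig, which are known in all characteristics~\cite{Lu}. Let $\mathrm{Hess}_I$ be the complex regular semisimple Hessenberg variety of the Hessenberg space $\fa_I^\perp$. Using the dot action of $W$, which is also the monodromy action~\cite{BrC,BaC}, define the graded character
\[
X_I(q)\defin\sum_jq^j\,\big[\sgn\otimes H^{2j}(\mathrm{Hess}_I)\big].
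\]

\begin{theorem}\label{thm:scalar}
Let $q$ be any prime power, and let $x$ be a nilpotent element of $\g(\FF_q)$ or a unipotent element of $G(\FF_q)$. Then
\[
\F_{xI}(q)=\frac{q^{|I|}(q-1)^r}{|Z(x)|}\,\big\langle Q_x,X_I(q)\big\rangle_W .
\]
\end{theorem}

For $G=\mathrm{PGL}_n$ this is~\eqref{eq:typeA}, by~\cite{BrC}. The underlying statement about sheaves over $\CC$ is due to Precup and Sommers~\cite{PS}. What we add is the passage to all finite fields and, in the next theorem, the evaluation of the scalar product.

Fix $\delta\in\mathcal D$. Put $\Phi_i=\{\alpha\in\Phi:\alpha(2\delta)=i\}$ and $\Phi_{\geq i}=\bigcup_{j\geq i}\Phi_j$, and let $\g_2=\bigoplus_{\alpha\in\Phi_2}\g_\alpha(\CC)$. For $w\in W$ set $t(w)=|\Phi_{\geq1}\cap w\Phi^-|-|\Phi_{\geq3}\setminus wI|$. Define a rational function of $z\in T(\CC)$ and $q$ by
\begin{equation}\label{eq:P}
\PP_{\delta I}(z;q)\defin\sum_{w\in W}q^{t(w)}\prod_{\alpha\in\Phi_0\cap w\Phi^+}\frac{1-qz^\alpha}{1-z^\alpha}\prod_{\beta\in\Phi_2\setminus wI}\frac{z^\beta-1}{z^\beta-q}.
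\end{equation}
As with Hall--Littlewood polynomials, the poles along $z^\alpha=1$ cancel in the sum.

Let $e\in\cN_\delta(\CC)$, and let $A_\delta$ be the component group of its centralizer. Every $a\in A_\delta$ has a semisimple representative that centralizes an $\mathfrak{sl}_2$-triple through $e$. After conjugation we may therefore assume that $e\in\g_2$ and that $a$ is represented by some $s_a\in T(\CC)$.

Suppose that $G$ is simple and adjoint and that $p$ is good. By the work of Springer, Shoji, and Beynon and Spaltenstein (see~\cite{Sh,BS}), the $G(\FF_q)$-orbits in $\cN_\delta(\FF_q)$ have representatives $x_a$, indexed by the conjugacy classes of $A_\delta$, such that
\begin{equation}\label{eq:green}
Q_{x_a}(w)=\sum_iq^i\tr\big(wa,H^{2i}(\cB_e,\CC)\big).
\end{equation}
(These sources treat unipotent elements; a Springer map transfers the result to $\g$.) There is one \emph{exceptional case}: the orbit $E_8(b_6)$ with $q\equiv-1\pmod 3$. There $A_\delta=S_3$, and the right side $\varphi(a)$ of~\eqref{eq:green} must be replaced by $\varphi(a)-\frac13\sum_{b\in S_3}\sgn(ab)\varphi(b)$.

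\begin{theorem}\label{thm:closed}
Let $G$ be simple and adjoint and let $p$ be good. Then
\[
\F_{x_aI}(q)=\frac{q^{|\Phi^+|}(q-1)^r}{|Z(x_a)|}\,\PP_{\delta I}(s_a;q).
\]
In the exceptional case, the replacement above is applied to $\varphi(a)=\PP_{\delta I}(s_a;q)$.
\end{theorem}

\begin{example}
Take type $C_2$ with short simple root $\alpha$ and long simple root $\beta$, the subregular orbit, and $I=\Phi^+$. Then $\Phi_0=\{\pm\alpha\}$ and $\Phi_2=\{\beta,\beta+\alpha,\beta+2\alpha\}$. The non-trivial element of $A_\delta$ is represented by $s$ with $s^\alpha=-1$ and $s^\beta=1$. We find $\PP_{\delta I}(1;q)=1+3q$ and $\PP_{\delta I}(s;q)=1+q$. The centralizers have orders $2q^3(q\mp1)$, so the two counts are $\frac12q(q-1)(3q+1)$ and $\frac12q(q-1)^2$.
\end{example}

\subsection{The special case of classical Lie algebras}\label{ss:classical}
Let $q$ be odd and $\epsilon=\pm1$. Let $J=\{\pm1,\dots,\pm n\}$; if $\epsilon=1$ we also allow $J=\{0,\pm1,\dots,\pm n\}$. Let $V$ be the $\FF_q$-space with basis $(e_a)_{a\in J}$ and the $\epsilon$-symmetric form with $\langle e_j,e_{-j}\rangle=1$ for $j\geq0$ and $\langle e_a,e_b\rangle=0$ for $a\neq-b$. Let $\g(V)$ be the Lie algebra of skew-adjoint operators. Consider a relation $\prec$ on $J$ such that
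\[
a\prec b\Rightarrow a<b,\qquad a'\leq a\prec b\leq b'\Rightarrow a'\prec b',\qquad a\prec b\Leftrightarrow -b\prec-a,
\]
and set $\fa_\prec=\{X\in\g(V):Xe_b\in\spn(e_a:a\prec b)\text{ for all }b\}$.

In types $B$ and $C$ these are all the ad-nilpotent ideals. In type $D$, with positive roots $\varepsilon_j\pm\varepsilon_i$ for $j>i$, they are the ideals that contain $\varepsilon_j+\varepsilon_1$ whenever they contain $\varepsilon_j-\varepsilon_1$. For any $I$ the two sets $\{j:\varepsilon_j\pm\varepsilon_1\in I\}$ are nested, so this condition can be arranged by exchanging $e_1$ and $e_{-1}$.

For a nilpotent $X\in\g(V)$ put $K_l=\ker X\cap\im X^{l-1}$. The rule $b_l(X^{l-1}u,k)=\langle u,k\rangle$ defines a non-degenerate $(-1)^{l-1}\epsilon$-symmetric form on $M_l(X)=K_l/K_{l+1}$. The dimension of this space is the number of Jordan blocks of size $l$. The isometry classes of the $M_l(X)$ classify nilpotent orbits under the isometry group of $V$~\cite[Chapter IV]{SS}.

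\begin{definition}[Diagram]
A \emph{diagram} $D$ consists of an isometry class $\sN_l$ of non-degenerate $(-1)^{l-1}\epsilon$-symmetric forms for each $l\geq1$, regarded as $\dim\sN_l$ unlabelled rows of length $l$, together with finitely many \emph{blocks} of three kinds:
\begin{itemize}
\item a \emph{single} $[a]^c_l$: one row of length $l$ labelled $a$, where $c$ is a square class of $\FF_q^\times$;
\item a \emph{half pair} $[a,\cdot]_l$: two rows of length $l$, one labelled $a$ and one unlabelled;
\item a \emph{full pair} $[a,b]_l$: two rows of length $l$, labelled $a$ and $b$.
\end{itemize}
A single carries the one-dimensional form $\langle c\rangle$. A pair carries a hyperbolic plane, with an isotropic basis vector for each row. We let $M_l(D)$ be the orthogonal sum of $\sN_l$ and the forms of the blocks of length $l$. When labels are \emph{erased}, a block that is left without labels is removed and its form is added to $\sN_l$.
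\end{definition}

Given $D$, let $\varrho=\sum_l(l-1)\dim M_l(D)$, and let $u_l$ be the number of unlabelled rows of length less than $l$, including those in half pairs. Let $f_l$ be the number of half pairs of length $l$, and let $f_{l,a}$ count those with label greater than $a$. Put $\kappa=(1-\epsilon)/2$. There are five \emph{moves} that insert a new label $j$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
&\text{move}&\text{weight}\\\hline
1&\text{create }[j,\cdot]_1&q^{\varrho}\\
2&\text{create }[j]^c_2\text{ (only if }\epsilon=-1)&q^{\varrho}(q-1)/2\\
3&\text{split }\langle c\rangle\text{ off }\sN_l\text{ and create }[j]^{-c}_{l+2}&q^{\varrho+\kappa+u_l+f_l}\,n_c(\sN_l)\\
4&\text{split a hyperbolic plane off }\sN_l\text{ and create }[j,\cdot]_{l+1}&q^{\varrho+\kappa+u_l+f_l}\,n_0(\sN_l)\\
5&\text{replace }[a,\cdot]_l\text{ by }[a,j]_{l+1}&q^{\varrho+\kappa+u_l+f_{l,a}}(q-1)
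\end{array}
\]
Here $n_c(\sN)$ counts the vectors of $\sN$ whose self-pairing lies in the class $c$, and $n_0(\sN)$ counts the non-zero isotropic vectors. These numbers are classical. If $d=\dim\sN$, then $n_0=q^d-1-\sum_cn_c$, and $n_c=0$ for alternating $\sN$. For symmetric $\sN$, let $\eta$ be the quadratic character and $\tau=\eta((-1)^{\lfloor d/2\rfloor}\det\sN)$. Then
\[
n_c(\sN)=\frac{q-1}2\cdot\begin{cases}q^{d-1}-\tau q^{d/2-1}&d\text{ even},\\ q^{d-1}+\tau\eta(c)q^{(d-1)/2}&d\text{ odd}.\end{cases}
\]

\begin{definition}[Tableau]
Let $m$ be the largest $j\geq1$ with $-j\nprec j$, or $0$ if there is none. Let $D_m$ consist of the full pairs $[a,-a]_1$ for $1\leq a\leq m$, and of $[0]_1^1$ if $0\in J$. A \emph{$\prec$-tableau} $\mathsf T$ is a sequence of moves $D_m\to\dots\to D_n$, in which $D_j$ is obtained from $D_{j-1}$ by first erasing all labels $a\prec j$ and then inserting $j$. Its \emph{shape} is $(M_l(D_n))_{l\geq1}$. Its weight $\wt(\mathsf T)$ is the product of the weights of its moves, each computed after the erasure.
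\end{definition}

\begin{theorem}\label{thm:tableau}
The number of $X\in\fa_\prec$ with prescribed invariants $(M_l)_{l\geq1}$ is $\sum_{\mathsf T}\wt(\mathsf T)$, where $\mathsf T$ runs over the $\prec$-tableaux of shape $(M_l)_{l\geq1}$.
\end{theorem}

\begin{example}
In $\mathfrak{sp}_4$ let $a\prec b$ mean $a<0<b$, so that $\fa_\prec$ is the space of symmetric $2\times2$ matrices. Let $M_2$ be a hyperbolic plane. One tableau ends in $[1,2]_2$ and has weight $q(q-1)$. Two end in $[1]_2^c\,[2]_2^{-c}$, and each has weight $q(q-1)^2/4$. The total $q(q^2-1)/2$ is indeed the number of hyperbolic binary forms.
\end{example}

\begin{remark}
We consider only split groups. In bad characteristic, Theorem~\ref{thm:shi} counts pieces, and our formula for a single orbit (Theorem~\ref{thm:scalar}) still involves the Green function. We do not obtain a tableau formula for even $q$.
\end{remark}

\section{Applications}

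Our first application concerns nilpotent Hessenberg varieties. By~\eqref{eq:double}, Theorems~\ref{thm:scalar} and~\ref{thm:closed} count their $\FF_q$-points. Over $\CC$ we obtain their Betti numbers, together with the action of the component group.

\begin{theorem}\label{thm:betti}
Let $e\in\cN_\delta(\CC)\cap\g_2$, and let $s\in T(\CC)$ fix $e$. Then
\[
\sum_iq^i\tr\big(s,H^{2i}(\cB^I_e,\CC)\big)=\PP_{\delta I}(s;q).
\]
In particular, the Poincar\'e polynomial of $\cB_e^I$ is $\PP_{\delta I}(1;q)$.
\end{theorem}

This is proved in Section~\ref{s:local}. Our second application is a formula for the dot action, in which the dependence on the Hessenberg space is completely explicit. In particular it determines the character $X_I(q)$ of Theorem~\ref{thm:scalar}.

\begin{corollary}
Let $G$ be simple and adjoint, and let $w\in W$. For every prime power $q\equiv1\pmod{30}$,
\[
\sum_jq^j\tr\big(w,H^{2j}(\mathrm{Hess}_I)\big)=\sgn(w)\,q^{E_I}\det\nolimits_{\sA}(q-w)\sum_{\delta,a}\frac{Q_{x_a}(w)}{|Z(x_a)|}\,\PP_{\delta I}(s_a;q),
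\]
where $\delta\in\mathcal D$ and $a$ runs over the conjugacy classes of $A_\delta$.
\end{corollary}

\begin{proof}
The congruence makes $p$ good and excludes the exceptional case. Theorems~\ref{thm:scalar} and~\ref{thm:closed} then give $q^{E_I}\PP_{\delta I}(s_a;q)=\langle Q_{x_a},X_I(q)\rangle_W$. By~\cite[Theorem 6.9]{DL}, the sum $\sum_{\delta,a}Q_{x_a}(w)Q_{x_a}(w')/|Z(x_a)|$ equals $|C_W(w)|/\det_{\sA}(q-w)$ if $w'$ is conjugate to $w$, and $0$ otherwise. Hence the right side is $\sgn(w)$ times the value of $X_I(q)$ at $w$.
\end{proof}

\section{The vector building and the proof of Theorem~\ref{thm:shi}}

The proof rests on two facts. The point $\delta(x)$ is determined by the nearest point of a convex set, and taking the nearest point is additive in the convex set. The first fact goes back to Kempf~\cite{Ke}. Gunnells and Sommers~\cite{GS} earlier described Dynkin elements as shortest points in unions of dominant Shi regions.

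For $y\in\sA$ let $P_y$ be the parabolic subgroup with roots $\{\alpha:\alpha(y)\geq0\}$. Let $\cX$ be the Euclidean cone over the spherical building of $G(\FF_q)$. It is the union of the finitely many apartments $g\cdot\sA$ with $g\in G(\FF_q)$, and the stabilizer of $y\in\sA$ is $P_y(\FF_q)$. Any two chambers lie in a common apartment, and $\cX$ is a CAT(0) space~\cite[II.3.14, II.10A.4]{BH}. In particular balls are convex, non-empty convex sets are contractible, and every non-empty closed convex set $Y$ has a unique point $\near(Y)$ nearest to the origin.

A \emph{cell} of $\sA$ is a face of the arrangement $\{\alpha=0,\pm1:\alpha\in\Phi^+\}$. A cell of $\cX$ is a translate of a cell of $\sA$. For $\mathcal Y=\sA$ or $\cX$, the cells form a finite partition of $\mathcal Y$. Let $\mathcal F(\mathcal Y)$ be the group of integer-valued functions that are constant on cells. It is spanned by the indicator functions of closures of cells. Let $\ZZ[\mathcal Y]$ be the free abelian group on the points of $\mathcal Y$.

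\begin{lemma}\label{lem:val}
There is a unique additive map $\val:\mathcal F(\mathcal Y)\to\ZZ[\mathcal Y]$ such that $\val(\one_Y)=[\near(Y)]$ for every non-empty closed convex union of cells $Y$.
\end{lemma}

\begin{proof}
Suppose that $\sum_ic_i\one_{Y_i}=0$ for finitely many such sets, and fix $\xi\in\mathcal Y$. We must show that the $c_i$ with $\near(Y_i)=\xi$ sum to zero.

Let $K$ be a closed ball or an intersection of two closed balls. Each $Y_i\cap K$ is semialgebraic in every chamber, and is either empty or compact and contractible. Additivity of the compactly supported Euler characteristic gives
\begin{equation}\label{eq:euler}
\sum_{i:\,Y_i\cap K\neq\emptyset}c_i=0.
\end{equation}
Let $K_1$ be a closed ball about $\xi$, so small that it meets only the $Y_i$ containing $\xi$. If $\xi=0$, then~\eqref{eq:euler} for $K_1$ is the claim. Otherwise let $K_2=\{\xi'\in K_1:|\xi'|\leq|\xi|-\theta\}$ with $\theta>0$ small. Suppose that $\xi\in Y_i$. If $\near(Y_i)=\xi$, then $Y_i$ misses $K_2$. If not, the segment from $\xi$ to $\near(Y_i)$ contains points of smaller norm arbitrarily close to $\xi$, so $Y_i$ meets $K_2$. Now subtract~\eqref{eq:euler} for $K_2$ from~\eqref{eq:euler} for $K_1$.
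\end{proof}

For $y\in\sA$ put $n_I(y)=\#\{\alpha\in\Phi^+:\alpha(y)<0\}+\#\{\alpha\in I:\alpha(y)\geq1\}$. This differs from $d_I$ in the strictness of both inequalities.

\begin{lemma}\label{lem:dual}
We have $q^{n_I}=\sum_\sigma(-1)^{\codim\sigma}q^{d_I(\sigma)}\one_{\bar\sigma}$, where $\sigma$ runs over all faces of the Shi arrangement.
\end{lemma}

\begin{proof}
Fix $y$, and let $S_0=\{\alpha\in\Phi^+:\alpha(y)=0\}$ and $S_1=\{\alpha\in I:\alpha(y)=1\}$. The faces $\sigma$ with $y\in\bar\sigma$ correspond to the faces $C$ of the central arrangement obtained by translating the Shi hyperplanes through $y$ to the origin. Let $\chi_\alpha(C)$ be $1$ if $\alpha\leq0$ on $C$, and $0$ otherwise. Then
\[
q^{d_I(\sigma)}=q^{n_I(y)-|S_1|}\prod_{\alpha\in S_0}\big(1+(q-1)\chi_\alpha(C)\big)\prod_{\alpha\in S_1}\big(q+(1-q)\chi_\alpha(C)\big).
\]
Expand the products, multiply by $(-1)^{\codim C}$ and sum over $C$. For $S\subseteq S_0\cup S_1$, the sum $\sum_C(-1)^{\dim C}\prod_{\alpha\in S}\chi_\alpha(C)$ is the compactly supported Euler characteristic of the closed convex cone $\{\alpha\leq0\text{ for all }\alpha\in S\}$. For $S=\emptyset$ it equals $(-1)^r$. For $S\neq\emptyset$ the cone contains the antidominant chamber but not the dominant one. It is then not a linear subspace, so its Euler characteristic is $0$. Only the constant term $q^{n_I(y)}$ survives.
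\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shi}]
Since $\g(y)$ is $P_y$-stable, $\g(g\cdot y)=\Ad(g)\g(y)$ is well defined for every point $g\cdot y$ of $\cX$. For $x\in\fa_I(\FF_q)$ let
\[
Y(x)=\{\xi\in\cX:x\in\g(\xi)\}.
\]
This is a union of cells. It meets each apartment in an intersection of half-spaces $\alpha\geq1$, so it is closed and convex. By the definition of $\delta(x)$, all its points have norm at least $|\delta(x)|$. By Kempf's rationality statement it contains some $g\cdot\delta(x)$, which is therefore $\near(Y(x))$.

By the Bruhat decomposition, each $U(\FF_q)$-orbit in $\cX$ meets $\sA$ exactly once. Define $\rho:\cX\to\sA$ by $\rho(u\cdot y)=y$. Then $\rho(g\cdot y)\in Wy$ for all $g\in G(\FF_q)$, and the fibre over $y$ has $q^{\#\{\alpha\in\Phi^+:\alpha(y)<0\}}$ points. Let $\rho_*$ denote summation over fibres. On the closure of a cell $u\cdot C$, the map $\rho$ is the norm-preserving bijection $u^{-1}$ onto $\bar C$. Since closures of cells span $\mathcal F(\cX)$, it follows that $\val\circ\rho_*=\rho_*\circ\val$.

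Apply this to $f=\sum_{x\in\fa_I(\FF_q)}\one_{Y(x)}$. Because $\fa_I$ is $U$-stable,
\[
f(u\cdot y)=|\fa_I(\FF_q)\cap\g(y)|=q^{\#\{\alpha\in I:\alpha(y)\geq1\}}.
\]
Thus $\rho_*f=q^{n_I}$, and Lemma~\ref{lem:dual} yields
\[
\sum_{x\in\fa_I(\FF_q)}\big[\rho(\near Y(x))\big]=\val(q^{n_I})=\sum_\sigma(-1)^{\codim\sigma}q^{d_I(\sigma)}[\near(\bar\sigma)].
\]
The point $\rho(\near Y(x))$ lies in $W\delta(x)$. Adding the coefficients of the points of $W\delta$ on both sides proves the theorem.
\end{proof}

\section{Localization and the proof of Theorem~\ref{thm:betti}}\label{s:local}

In this section we work over $\CC$, and $q$ is an indeterminate. Let $G_0$ be the Levi subgroup with roots $\Phi_0$, with Weyl group $W_0$, Borel subgroup $B_0=B\cap G_0$ and flag variety $\cB_0$. Put $\Phi_0^+=\Phi_0\cap\Phi^+$ and $W^0=\{w\in W:\Phi_0^+\subseteq w\Phi^+\}$. If $S\subseteq\Phi_2$ and $\g_S=\bigoplus_{\beta\in S}\g_\beta$ is $B_0$-stable, define
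\[
\cZ_S=\{gB_0\in\cB_0:\Ad(g^{-1})e\in\g_S\}.
\]
Write $p_s(Y)=\sum_iq^i\tr(s,H^{2i}(Y,\CC))$. We use two known results. First, the homology of $\cZ_S$ and of $\cB_e^I$ vanishes in odd degrees and is spanned by algebraic cycles (\cite[Theorem 3.9]{DLP}, \cite[Remark 3.7]{PS}). Second, by~\cite[Corollary 3.8]{PS},
\begin{equation}\label{eq:PS}
p_s(\cB_e^I)=\sum_{w\in W^0}q^{t(w)}\,p_s(\cZ_{\Phi_2\cap wI}).
\end{equation}
We compute the terms on the right by an equivariant form of Hirzebruch's calculation of the $\chi_y$-genus of a zero locus.

\begin{lemma}\label{lem:chi}
The polynomial $p_s(\cZ_S)$ is the value at $z=s$ of
\[
\sum_{v\in W_0}\ \prod_{\alpha\in v\Phi_0^+}\frac{1-qz^\alpha}{1-z^\alpha}\prod_{\beta\in\Phi_2\setminus vS}\frac{1-z^{-\beta}}{1-qz^{-\beta}}.
\]
\end{lemma}

\begin{proof}
The element $e$ defines an $s$-invariant section of $\cE=G_0\times^{B_0}(\g_2/\g_S)$, whose zero locus is $\cZ=\cZ_S$. The section is transversal to the zero section, because $[\mathrm{Lie}\,G_0,e]=\g_2$. So $\cZ$ is smooth and projective, possibly empty, with normal bundle $\cE|_\cZ$. Its cohomology is spanned by algebraic cycles, so $H^j(\cZ,\Omega^i)=0$ for $i\neq j$. Writing $\lambda_y=\sum_iy^i\Lambda^i$, we obtain
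\[
p_s(\cZ)=\tr\big(s,\chi(\cZ,\lambda_{-q}\Omega_\cZ)\big).
\]
The conormal sequence gives $\lambda_{-q}\Omega_\cZ=(\lambda_{-q}\Omega_{\cB_0}/\lambda_{-q}\cE^*)|_\cZ$, as power series in $q$ over equivariant $K$-theory. The Koszul complex gives $[\mathcal O_\cZ]=\lambda_{-1}\cE^*$. Both identities are equivariant for the Zariski closure of the group generated by $s$. Hence
\[
p_s(\cZ)=\tr\Big(s,\chi\Big(\cB_0,\frac{\lambda_{-q}\Omega_{\cB_0}\cdot\lambda_{-1}\cE^*}{\lambda_{-q}\cE^*}\Big)\Big).
\]
The class on the right no longer involves $e$, and is equivariant for all of $T$. At the fixed point $vB_0$, the weights of $\Omega_{\cB_0}$ are $v\Phi_0^+$ and those of $\cE^*$ are $-(\Phi_2\setminus vS)$. By the Atiyah--Bott formula~\cite[\S5.11]{CG}, the $T$-character of its Euler characteristic is the sum in the statement. Each coefficient of $q$ in that sum is therefore a regular function on $T$, and may be evaluated at $s$.
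\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Every element of $W$ is uniquely a product $vw$ with $v\in W_0$ and $w\in W^0$. Since $W_0$ preserves each $\Phi_i$, we have $t(vw)=t(w)$, $\Phi_0\cap vw\Phi^+=v\Phi_0^+$ and $\Phi_2\cap vwI=v(\Phi_2\cap wI)$. Substituting Lemma~\ref{lem:chi} into~\eqref{eq:PS} gives~\eqref{eq:P}.
\end{proof}

\section{Specialization and the proofs of Theorems~\ref{thm:scalar} and~\ref{thm:closed}}

We write the argument for $\g$. For $G$, replace $\fa_I$ by $U_I$ and $0$ by $1$; over $\CC$ the exponential map identifies the two situations. Put $N=|\Phi^+|$.

The map $\pi_I:G\times^B\fa_I\to\g$ is proper, its source is smooth over $\ZZ$, and its fibres are the $\cB_x^I$. Over an algebraically closed field put $\cK_I=R\pi_{I*}\Ql$ and $\cS=\cK_{\Phi^+}$. Over $\CC$ the Springer action gives $\cS=\bigoplus_{\chi\in\mathrm{Irr}\,W}\chi\otimes\cS_\chi$. Define integers $m_{\chi,j}$ by $q^{-E_I}X_I(q)=\sum_{\chi,j}m_{\chi,j}q^j\chi$. Precup and Sommers~\cite[Theorem 1.1 and \S5]{PS} show that only the $\cS_\chi$ occur in $\cK_I$, and they identify the multiplicities by Fourier transform. Their result is that, over $\CC$,
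\begin{equation}\label{eq:decomp}
\cK_I\cong\bigoplus_{\chi,j}\cS_\chi[-2j]^{\oplus m_{\chi,j}}.
\end{equation}

Let $k=\overline{\FF}_p$ and $\ell\neq p$. Identify $\CC$ with an algebraic closure of the fraction field of the Witt vectors of $k$, and let $\Psi$ be the nearby cycles functor from sheaves on $\g_\CC$ to sheaves on $\g_k$. Nearby cycles commute with proper direct image, and preserve the constant sheaf on a smooth scheme~\cite[Expos\'e XIII]{SGA}. Hence $\Psi$ carries $\cK_I$ over $\CC$ to $\cK_I$ over $k$. In particular it transports the action of $W$ on $\cS$, and \eqref{eq:decomp} holds over $k$ for the transported action.

\begin{lemma}\label{lem:springer}
Over $k$, the complex $\cS[2N]$ is perverse and $\End(\cS)=\Ql[W]$. The transported action is the only action of $W$ on $\cS$ that induces the usual action on the stalk $\cS_0=H^*(\cB)$. It commutes with Frobenius.
\end{lemma}

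\begin{proof}
The fibre product of $\pi_{\Phi^+}$ with itself is a union of $|W|$ irreducible pieces of dimension $2N$, one over each $G$-orbit in $\cB\times\cB$. So $\pi_{\Phi^+}$ is semismall, and $\cS[2N]$ is perverse. Moreover $\End(\cS)$ is the top Borel--Moore homology of the fibre product, so it has dimension $|W|$ (compare~\cite[\S8.6]{CG}).

By proper base change, the composite $\Ql[W]\to\End(\cS)\to\End(H^*(\cB))$ is the usual action. This is the regular representation, so the composite is injective. Hence the first map is bijective and the second is injective, which proves uniqueness. Frobenius acts on $H^{2i}(\cB)$ by the scalar $q^i$. It therefore commutes with $W$ on $\cS_0$, and by injectivity on $\cS$.
\end{proof}

By uniqueness, this action agrees with Lusztig's construction of the Springer action whenever the latter applies. It is the action used in the definition of $Q_x$.

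\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
By Lemma~\ref{lem:springer}, the $\cS_\chi[2N]$ are perverse sheaves with Frobenius structures, and $\Hom(\cS_\chi,\cS_{\chi'})$ is $\Ql$ if $\chi=\chi'$ and $0$ otherwise. Put
\[
L_{\chi,j}=\Hom\big(\cS_\chi[2N],{}^pH^{2N+2j}\cK_I\big).
\]
By~\eqref{eq:decomp}, $\dim L_{\chi,j}=m_{\chi,j}$, and the evaluation map $\bigoplus_\chi L_{\chi,j}\otimes\cS_\chi[2N]\to{}^pH^{2N+2j}\cK_I$ is an isomorphism. It commutes with Frobenius. Again by~\eqref{eq:decomp}, the spectral sequence that computes the stalks of $\cK_I$ from its perverse cohomology degenerates. So $H^i(\cB_x^I)$ has a Frobenius-stable filtration whose $j$-th quotient is
\[
\bigoplus_\chi L_{\chi,j}\otimes\Hom_W\big(\chi,H^{i-2j}(\cB_x)\big).
\]
First take $x=0$. Both varieties are then $\cB$, every $\chi$ occurs in $H^*(\cB)$, and Frobenius acts on $H^{2i}(\cB)$ by $q^i$. It follows that Frobenius acts on $L_{\chi,j}$ by $q^j$. For general $x$, the trace formula now gives
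\begin{equation}\label{eq:points}
|\cB_x^I(\FF_q)|=\sum_{\chi,j}m_{\chi,j}q^j\langle Q_x,\chi\rangle_W=q^{-E_I}\langle Q_x,X_I(q)\rangle_W.
\end{equation}
The theorem follows from~\eqref{eq:double}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $Q_{e,a}(w)$ denote the right side of~\eqref{eq:green}. Over $\CC$ the decomposition~\eqref{eq:decomp} is $G$-equivariant. Taking the graded trace of $a$ on the stalk at $e$, and using Theorem~\ref{thm:betti}, we obtain
\[
\PP_{\delta I}(s_a;q)=q^{-E_I}\langle Q_{e,a},X_I(q)\rangle_W.
\]
By~\eqref{eq:green} and~\eqref{eq:points} this equals $|\cB^I_{x_a}(\FF_q)|$, and we conclude by~\eqref{eq:double}. The exceptional case follows by linearity.
\end{proof}

\section{Cohen--Macaulay modules and the proof of Theorem~\ref{thm:pos}}

We show that $\F_{\delta I}(q)/(1-q^{-1})^r$ is the Hilbert series of a Cohen--Macaulay module. Positivity then follows by the usual argument for $h$-vectors.

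\begin{proof}[Proof of Theorem~\ref{thm:pos}]
The set $\cN_\delta$ is obtained from $G\cdot\g(\delta)$ by removing the sets $G\cdot\g(\delta')$ with $\delta'\in\mathcal D\setminus\{\delta\}$ and $|\delta'|\leq|\delta|$. These are images of proper maps over $\ZZ$. So the varieties $\cN_\delta\cap\fa_I$ in all characteristics are the fibres of one scheme over $\ZZ$. Let $Y$ be its complex fibre. By Theorem~\ref{thm:shi} and Katz's theorem on varieties with polynomial point count~\cite{Ka}, $\F_{\delta I}(q)$ is the weight polynomial
\[
\sum_{i,k}(-1)^k\dim\mathrm{gr}_{2i}H^k_c(Y)\,q^i,
\]
where $\mathrm{gr}$ refers to the weight filtration. Since $G\cdot\fa_I=\overline{\mathcal O_I}$ over $\CC$, we have $Y\neq\emptyset$ exactly when $\cN_\delta(\CC)\subseteq\overline{\mathcal O_I}$. If $Y=\emptyset$, then $\F_{\delta I}=0$. Assume from now on that $Y\neq\emptyset$.

Let $M=H_*^T(Y)$ be the equivariant Borel--Moore homology. It is non-zero in degree $2\dim Y$. Choose $e\in Y$, and let $Z$ be its centralizer in $G(\CC)$. We have $G\times^BY\cong G\times^Z\cB_e^I$. So, up to an even shift and the corresponding Tate twist,
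\[
M\cong H_*^Z(\cB_e^I)=H_*^{Z^\circ}(\cB_e^I)^{A_\delta}
\]
as modules over $H_G^*=H^*(BG)$. Both $H_*(\cB^I_e)$ and $H^*_{Z^\circ}$ are pure and vanish in odd degrees. Hence the spectral sequence for $H_*^{Z^\circ}(\cB_e^I)$ degenerates, and this module is free of finite rank over $H^*_{Z^\circ}$. It also follows that $M$ vanishes in odd degrees and that $M_{2i}$ is pure of weight $-2i$.

The ring $H^*_{Z^\circ}$ is a polynomial ring in $r_\delta$ variables and is finite over $H_G^*$. Thus $H_*^{Z^\circ}(\cB_e^I)$ is a Cohen--Macaulay $H_G^*$-module of dimension $r_\delta$, and so is its non-zero direct summand $M$. As $H_T^*$ is finite over $H_G^*$, the same is true of $M$ over $H_T^*$. Now $H_T^*$ is generated in degree $2$, so $r_\delta$ generic elements of $H^2_T$ form an $M$-regular sequence with finite-dimensional quotient. Therefore
\begin{equation}\label{eq:hilb}
\sum_i\dim M_{2i}\,q^i=\frac{\mathrm R_0(q)}{(1-q^{-1})^{r_\delta}}\qquad\text{with }0\neq\mathrm R_0\in\ZZ_{\geq0}[q,q^{-1}].
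\end{equation}

On the other hand, $Y_n=Y\times^T(\CC^{n+1}\setminus0)^r$ is a Zariski locally trivial bundle over $(\mathbb P^n)^r$. Its weight polynomial is $\F_{\delta I}(q)(1+q+\dots+q^n)^r$. Fix $i$ and let $n$ be large. Since $H^k_c$ has weights at most $k$, only the groups $H_c^{k+2rn}(Y_n)$ with $k\geq2i$ contribute to the coefficient of $q^{i+rn}$. These groups are dual to the $M_k$, so by purity the coefficient is $\dim M_{2i}$. Hence the series~\eqref{eq:hilb} equals $\F_{\delta I}(q)/(1-q^{-1})^r$.

We conclude that $\mathrm R_{\delta I}=q^{r_\delta-r}\mathrm R_0$ is a non-zero Laurent polynomial with non-negative integer coefficients. It is a polynomial because $\F_{\delta I}$ is one.
\end{proof}

\section{The division algorithm and the proof of Theorem~\ref{thm:tableau}}

We use the notation of Section~\ref{ss:classical}. As in~\cite{Bo,BMRS}, we build a matrix by successive extensions, here from the centre outwards. When $\prec$ is the usual order, the procedure is a counterpart of the known recursion for classical Springer fibres~\cite{Sp}. For a general ideal we must also record a flag in the kernel, and this is the purpose of the labels.

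For $m\leq j\leq n$ let $V_j=\spn(e_a:|a|\leq j)$, and for $X\in\fa_\prec$ let $X_j$ be the principal submatrix on $V_j$. Then $X_m=0$. The labels of $D_j$ are the $a$ with $|a|\leq j$ and $a\nprec j$; they form an interval of $J$ ending at $j$. For each of them $X_je_{-a}=0$, since $b\prec-a$ with $|b|\leq j$ would give $a\prec-b\leq j$.

\begin{definition}
Let $D$ be a diagram whose labels form an interval ending at $j$. A nilpotent $X\in\g(V_j)$ \emph{realizes} $D$ if $M_l(X)\cong M_l(D)$ for all $l$, and there are vectors $k_a$, one for each label, such that:
\begin{enumerate}
\item $\spn(k_b:b\geq a)=\spn(e_{-b}:a\leq b\leq j)$ for every label $a$;
\item for each $l$, the $k_a$ whose rows have length $l$ lie in $K_l$, and their classes $\bar k_a\in M_l(X)$ are linearly independent;
\item after rescaling, these classes have the same Gram matrix as the corresponding basis vectors of $M_l(D)$.
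\end{enumerate}
\end{definition}

The zero operator on $V_m$ realizes $D_m$. Erasing an initial segment of the labels preserves realization.

\begin{proposition}\label{prop:division}
Let $j>m$. Suppose that $X'=X_{j-1}$ realizes a diagram $D$ whose labels are the $a\nprec j$ with $|a|<j$. Then the possible extensions $X_j$ of $X'$ can be partitioned into classes indexed by the moves that insert $j$ into $D$. The size of each class is the weight of the move, and its members realize the resulting diagram.
\end{proposition}

\begin{proof}
Write $V'=V_{j-1}$, $f=e_{-j}$ and $g=e_j$. Let $K'=\ker X'$, let $K'_l$ and $M'_l$ refer to $X'$, and let $R\subseteq K'$ be the span of the $k_a$. The extensions are the operators
\[
Xf=0,\qquad Xu=X'u-\langle v,u\rangle f\quad(u\in V'),\qquad Xg=v+tf,
\]
where $v\in R^\perp\subseteq V'$, and $t$ is arbitrary if $\epsilon=-1$ and zero if $\epsilon=1$. In every case we shall take $k_j=f$.

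For $w\in V'$ consider the isometry
\[
f\mapsto f,\qquad u\mapsto u-\langle w,u\rangle f,\qquad g\mapsto g+w-\tfrac12\langle w,w\rangle f.
\]
Conjugating by it replaces $v$ by $v+X'w$, and translates $t$ by an amount that depends only on $v$ and $w$. It preserves the flag in condition (1). So, in deciding which diagram $X$ realizes, we may change $v$ modulo $\im X'$.

Let $\phi=\langle v,\cdot\rangle|_{K'}$. The map $v\mapsto\phi$ sends $R^\perp$ onto $(K'/R)^*$. Its kernel is $K'^\perp=\im X'$, which has $q^\varrho$ elements.

\smallskip\noindent\textbf{Moves 1 and 2.} Suppose that $\phi=0$. We may take $v=0$, and then $X$ is the orthogonal sum of $X'$ and an operator on $\spn(f,g)$. If $t=0$ we obtain the new block $[j,\cdot]_1$. If $t\neq0$, then $b_2(f,f)=1/t$ and we obtain $[j]_2^{t}$. The weights are as stated.

\smallskip\noindent\textbf{The remaining weights.} Suppose that $\phi\neq0$, and let $l$ be maximal with $\phi(K'_l)\neq0$. On $K'_l$ we have $\phi=b_l(\bar z,\cdot)$ for a unique non-zero $\bar z\in M'_l$, which is orthogonal to the $\bar k_a$ in $M'_l$. Conversely, by (2), the space $R\cap K_l'$ is spanned by the $k_a$ in rows of length at least $l$. So any such $\bar z$ prescribes $\phi$ consistently on $K'_l+R$, which has codimension $u_l$ in $K'$. Each $\bar z$ therefore comes from exactly $q^{\varrho+\kappa+u_l}$ pairs $(v,t)$.

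By Witt's extension theorem, the orthogonal complement of the $\bar k_a$ in $M'_l$ is $\sN_l\oplus H$. Here $H$ is its radical, and is spanned by the $f_l$ vectors $\bar k_a$ that belong to half pairs. We assign move 3 if $b_l(\bar z,\bar z)$ lies in the class $c$, and move 4 if $\bar z\notin H$ is isotropic. We assign move 5 if $\bar z\in H$ and $a$ is the smallest label occurring in $\bar z$. The numbers of such $\bar z$ are $q^{f_l}n_c(\sN_l)$, $q^{f_l}n_0(\sN_l)$ and $q^{f_{l,a}}(q-1)$, as required.

It remains to identify the diagrams. Choose a lift $z\in K'_l$ of $\bar z$. For move 5, take $z$ to be the corresponding combination of the $k_b$ and replace $k_a$ by $z$; this preserves (1)--(3). Since $v\in(K'_{l+1})^\perp=\im X'+\ker X'^{\,l}$, we may assume that $X'^{\,l}v=0$. Then $X'^{\,l-1}v$ also lifts $\bar z$, so it differs from $z$ by some $X'^{\,l}w$. Changing $v$ once more, we may assume that $X'^{\,l-1}v=z$. It follows that
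\begin{equation}\label{eq:chain}
X^lg\in z+\FF_qf,\qquad X^{l+1}g=-\gamma f,\qquad\text{where }\gamma=\langle v,z\rangle=b_l(\bar z,\bar z).
\end{equation}

\smallskip\noindent\textbf{Move 3.} Here $\gamma\neq0$, so $C=\FF_q[X']v$ is non-degenerate of dimension $l$. Its orthogonal complement $V''$ in $V'$ contains $R$, and $X=X'$ on $V''$. By~\eqref{eq:chain}, $X$ has a single Jordan block of size $l+2$ on $C+\spn(f,g)$, with $b_{l+2}(f,f)=-1/\gamma$. Thus $M_l$ loses the summand $\langle\gamma\rangle$, while $M_{l+2}$ gains an orthogonal summand $\langle-\gamma\rangle$ spanned by $f$. The old $k_a$ lie in $V''$, so they keep their lengths and Gram matrices. By Witt cancellation, $X$ realizes the result of move 3.

\smallskip\noindent\textbf{Moves 4 and 5.} Here $\gamma=0$. Let $R''=R$ for move 4, and $R''=\spn(k_b:b\neq a)$ for move 5. In both cases $z\notin R''+K'_{l+1}$. Hence there is $v^*\in V'$ orthogonal to $R''+K'_{l+1}$ but not to $z$. Changing $v^*$ modulo $\im X'$ and rescaling, we may assume that $X'^{\,l}v^*=0$ and $\langle v,X'^{\,l-1}v^*\rangle=1$. The classes of $z$ and $X'^{\,l-1}v^*$ span a hyperbolic plane in $M_l'$. So $C=\FF_q[X']v+\FF_q[X']v^*$ is non-degenerate of dimension $2l$. Its orthogonal complement $V''$ in $V'$ contains $R''$, and $X=X'$ on $V''$.

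We have $X^lv^*=-f$. Together with~\eqref{eq:chain}, this shows that $g$ and $v^*$ generate two Jordan blocks of size $l+1$ on $C+\spn(f,g)$, with kernel $\spn(z,f)$. Since $b_{l+1}(f,f)=-\langle v^*,f\rangle=0$, this kernel is a hyperbolic plane. Thus $M_l$ loses a hyperbolic plane, $M_{l+1}$ gains one, and the $k_b$ in $R''$ are unaffected. For move 4 this gives the block $[j,\cdot]_{l+1}$. For move 5, we add to $k_a=z$ a multiple of $f$ that makes it isotropic. This preserves (1) and gives $[a,j]_{l+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tableau}]
Start from $X_m=0$. For $j=m+1,\dots,n$, erase the labels $a\prec j$ and apply Proposition~\ref{prop:division}. This assigns to every $X\in\fa_\prec$ a tableau whose shape is $(M_l(X))_{l\geq1}$. At each step the size of a class depends only on the diagram and the move. So a tableau $\mathsf T$ is assigned to exactly $\wt(\mathsf T)$ elements.
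\end{proof}

\end{document}
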